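# The sharp window for real eigenvalues in the non-Hermitian Anderson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldsheid and Sodin proved that, for a bounded i.i.d. potential and fixed $\epsilon>0$, with probability tending to one every eigenvalue $\lambda_j(g)$ of the Hatano–Nelson matrix stays real for $g\le\gamma(\lambda_j(0))-\epsilon$, where $\gamma$ is the Lyapunov exponent. We prove that this holds with $\epsilon=\epsilon_N$ if and only if $\sqrt N\epsilon_N\to\infty$. We find the limit law in the critical window, the limit law of the first $g$ at which a non-real eigenvalue appears, and the second-order term in the displacement of the real eigenvalues. These results need only a logarithmic moment of order $p>2$. An almost sure version with a polynomially shrinking margin needs only $p>1$.

## 1. Introduction

Let $v_1,v_2,\dots$ be i.i.d. real random variables whose law $\mu$ is not a point mass. For $g\ge0$, the Hatano–Nelson matrix [HN] is
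$$(H_N(g)\psi)_n=e^{g}\psi_{n-1}+v_n\psi_n+e^{-g}\psi_{n+1},\qquad n\in\mathbb Z/N\mathbb Z .$$
Label its eigenvalues $\lambda_j(g)$ continuously in $g$, with $\lambda_j:=\lambda_j(0)$ and $\lambda_1\ge\dots\ge\lambda_N$. Put
$$T_n(z)=\begin{pmatrix}z-v_n&-1\\1&0\end{pmatrix},\qquad \Phi_N=T_N\cdots T_1,\qquad \gamma(E)=\lim_{N\to\infty}\frac1N\mathbb E\log\|\Phi_N(E)\|,$$
and $\Sigma=\operatorname{supp}\mu+[-2,2]$. For $g>0$ define $r_j(g)$ by
$$|\lambda_j(g)-\lambda_j|=(1-e^{-Ng})^2\exp\{-N(\gamma(\lambda_j)-g)+r_j(g)\}.$$
Let $\mathcal R_N(\epsilon)$ be the event that $\lambda_j(g)\in\mathbb R$ for all $j$ and all $0\le g\le\gamma(\lambda_j)-\epsilon$.

### Previous results

Goldsheid and Khoruzhenko [GK1, GK2] described the non-real eigenvalues. The best results we know for the real ones concern bounded potentials and a **fixed** $\epsilon>0$.

* Goldsheid and Sodin [GS, Theorem 1] proved that $\mathbb P(\mathcal R_N(\epsilon))\to1$, and that $|\lambda_j(g)-\lambda_j|\le e^{-c(\epsilon)N}$ in the same range of $g$. They remark that $\mathbb E|v_1|^a<\infty$ for some $a>0$ would suffice.
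* Haeming [H, Theorem 1] found the exact exponential rate. With probability at least $1-e^{-c(\epsilon)N}$, the event $\mathcal R_N(\epsilon)$ holds and, in the same range,
$$(1-e^{-Ng})^2e^{-N(\gamma(\lambda_j)-g+\epsilon)}\le|\lambda_j(g)-\lambda_j|\le e^{-N(\gamma(\lambda_j)-g-\epsilon)}.$$

### New results

We assume no regularity of $\mu$, and only the moment condition
$$\mathbb E\log^p(2+|v_1|)<\infty.\tag{$M_p$}$$
Define the exit threshold
$$g_j^*=\inf\{g:\lambda_j(g)\notin\mathbb R\}\in[0,\infty].$$
We will see that almost surely $H_N(0)$ has simple spectrum for all large $N$, and then $g_j^*$ does not depend on the labelling. If the spectrum is not simple, put $g_j^*=0$. Let $G_j=[\lambda_{j+1},\lambda_j]$ for even $j$ and $G_j=[\lambda_j,\lambda_{j-1}]$ for odd $j$, where $\lambda_0=+\infty$ and $\lambda_{N+1}=-\infty$.

**Theorem 1.** Assume $(M_p)$ with $p>1$, and let $0<\theta<\min(\frac12,1-\frac1p)$. Almost surely, for all large $N$, the event $\mathcal R_N(N^{-\theta})$ holds, and
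$$|r_j(g)|\le N^{1-\theta}\qquad\text{for all $j$ and all }0<g\le\gamma(\lambda_j)-N^{-\theta}.$$
Moreover $|g_j^*-\max_{G_j}\gamma|\le N^{-\theta}$ whenever $G_j$ is bounded.

Write $\Rightarrow$ for convergence in law. Let $C_0(\mathbb R)$ be the space of continuous functions vanishing at infinity, with the supremum norm.

**Theorem 2.** Assume $(M_p)$ with $p>2$. The finite-dimensional distributions of $N^{-1/2}(\log\|\Phi_N(E)\|-N\gamma(E))$ converge to those of a centred Gaussian process $\mathcal X$. Its paths lie in $C_0(\mathbb R)$, and $\operatorname{Var}\mathcal X(E)>0$ for every $E$. Furthermore:

**(a) Sharp window.**
$$\sqrt N\,\max_j\big(\gamma(\lambda_j)-g_j^*\big)\Rightarrow\sup_{E\in\Sigma}\mathcal X(E).$$
In particular, $\mathbb P(\mathcal R_N(\epsilon_N))\to1$ **if and only if** $\sqrt N\epsilon_N\to\infty$.

**(b) First non-real eigenvalue.** Let $\mathcal M\subset\Sigma$ be the compact set of minimisers of $\gamma$ on $\mathbb R$. Then
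$$\sqrt N\,\big(\min_jg_j^*-\min\gamma\big)\Rightarrow\min_{E\in\mathcal M}\mathcal X(E).$$

**(c) All thresholds and displacements.** The random functions $\mathcal X_N$ defined in (1.1) below satisfy $\mathcal X_N\Rightarrow\mathcal X$ in $C_0(\mathbb R)$. Almost surely, uniformly over bounded $G_j$,
$$g_j^*=\max_{G_j}\big(\gamma+N^{-1/2}\mathcal X_N\big)+o(1/N).$$
Almost surely, for large $N$ and uniformly in $j$ and $0<g\le\gamma(\lambda_j)+N^{-1/2}\mathcal X_N(\lambda_j)$, the eigenvalue $\lambda_j(g)$ is real and
$$r_j(g)=-\sqrt N\,\mathcal X_N(\lambda_j)+o(\sqrt N).$$

Both theorems are new already for bounded potentials, such as uniform or Bernoulli ones. The moment condition in Theorem 1 is close to minimal, since $\gamma$ is finite only when $(M_1)$ holds. We do not treat the endpoints $p=1$ in Theorem 1 and $p=2$ in Theorem 2. We make no claim that the exponent $1-1/p$ is optimal for $p<2$.

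### Method

Set $\Lambda_N=N^{1/p}\log^3N$ and $\eta=e^{-\Lambda_N}$, and define
$$P(z)=\det(z-H_N(0)),\qquad \gamma_N(E)=\frac1N\log|P(E+i\eta)|,\qquad \mathcal X_N=\sqrt N(\gamma_N-\gamma).\tag{1.1}$$
In place of the large deviation bounds for matrix products used in [GS, H], we show that the eigenvalue counting function has the modulus of continuity of an empirical process (§2). With a Wegner estimate (§3), this gives a central limit theorem for $\gamma_N$ that is uniform on the whole real line (§5). A spacing bound (§4) and a concavity argument then express the thresholds through $\gamma_N$ (§6).

Several ideas come from earlier work. Lemma 5 and its use for small-ball estimates go back to Shubin, Vakilian and Wolff [SVW]. Turning two close eigenvalues into a resonance between disjoint intervals is Bourgain's idea [B], adapted to the ring with bounded potential by Haeming (see [H]). Almost additivity of counting functions is a standard tool; see [SSV]. Central limit theorems at a fixed energy are due to Le Page [LP] and Benoist–Quint [BQ]. Reznikova [R] proved one for the counting function when $\mu$ has a continuous compactly supported density.

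### Notation and quoted facts

Constants $C,c>0$ depend only on $\mu$ and on fixed exponents. We write $\|\cdot\|_r$ for the norm in $L^r(\mathbb P)$.

For an interval of sites $J$, or a proper arc of the ring, $H_J$ is the Dirichlet restriction of the Hermitian operator. For an interval $I\subset\mathbb R$, possibly unbounded, $n_J(I)$ counts the eigenvalues of $H_J$ in $I$, and $n^\circ(I)$ counts the $\lambda_j$ in $I$.

The density of states $\nu(I)=\lim_L L^{-1}\mathbb E\,n_{[1,L]}(I)$ is a non-atomic probability measure with support $\Sigma$. Under $(M_1)$ the Thouless formula $\gamma(E)=\int\log|E-t|\,d\nu(t)$ holds. For these facts see [CL, PF]. Since the hopping term has norm at most 2, almost surely all $\lambda_j$ lie in $\Sigma$, and
$$\nu\{|t|\ge x\}\le\mathbb P(|v_1|>x-2)\le C\log^{-p}x\qquad(x\ge2).\tag{1.2}$$

Apart from textbook probability, we quote one more result, used only for positivity of the variance.

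**Theorem** ([BQ, Theorem 1.1]). Suppose i.i.d. matrices $T_n\in SL_2(\mathbb R)$ satisfy $\mathbb E\log^2\|T_1\|<\infty$, and the support of their law generates an unbounded group preserving no finite union of lines. Then $N^{-1/2}(\log\|T_N\cdots T_1\|-N\gamma)$ converges in law to a centred Gaussian with positive variance.

## 2. Fluctuations of the counting function

This section needs no moment assumption. Deleting a bond is a perturbation with one positive and one negative eigenvalue. Hence, for adjacent intervals $J,J'$,
$$|n_{J\cup J'}(I)-n_J(I)-n_{J'}(I)|\le2,\qquad |n^\circ(I)-n_{[1,N]}(I)|\le2.\tag{2.1}$$
Joining $k$ translates of $J$ and letting $k\to\infty$ gives
$$\big|\mathbb E\,n_J(I)-|J|\nu(I)\big|\le2.\tag{2.2}$$

Write $\bar n=n-\mathbb En$. We use the Marcinkiewicz–Zygmund inequality: $\|\sum\xi_i\|_r\le C_r(\sum\|\xi_i\|_r^2)^{1/2}$ for independent centred $\xi_i$ and $r\ge2$.

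**Lemma 1.** If $[1,N]$ is partitioned into intervals $J_1,\dots,J_m$, then for $r\ge2$
$$\Big\|\bar n_{[1,N]}(I)-\sum_i\bar n_{J_i}(I)\Big\|_r\le C_r\sqrt m .$$

*Proof.* Merge neighbouring intervals in pairs, round after round, until one remains. Round $k$ has at most $2^{1-k}m$ mergers. By (2.1), each changes the total count by at most 2. The changes within one round depend on disjoint sets of sites, so their centred sum has norm at most $C_r(2^{-k}m)^{1/2}$. Sum over $k$. ∎

**Lemma 2.** For every interval $I$ and $r\ge2$,
$$\|n^\circ(I)-N\nu(I)\|_r\le C_r\big(1+\sqrt{N\nu(I)}\big).$$

*Proof.* First let $|J|\nu(I)\le1$. Scan $J$ from the left, closing the current block as soon as its own Dirichlet count in $I$ reaches 8. By interlacing, adding a site changes the count by at most 1. So if exactly $k$ blocks are closed, (2.1) gives $n_J(I)\le10k+7$.

Given the blocks closed so far, the potential on the remaining interval $J''$ is still i.i.d. Closing another block forces $n_{J''}(I)\ge6$, by (2.1). By (2.2) the mean of this count is at most 3, so the conditional probability is at most $1/2$. Thus $\mathbb P(n_J(I)>10k+7)\le2^{-k}$, and $\|\bar n_J(I)\|_r\le C_r$.

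Now partition $[1,N]$ into $m\le1+2N\nu(I)$ intervals with $|J_i|\nu(I)\le1$. By independence, $\|\sum_i\bar n_{J_i}(I)\|_r\le C_r\sqrt m$. Conclude by Lemma 1, (2.1) and (2.2). ∎

Put
$$Y_N(t)=N^{-1/2}\big(n^\circ((-\infty,t])-N\nu((-\infty,t])\big),\qquad Y_N(\pm\infty)=0.$$

**Lemma 3.** Let $0<\beta<1/2$. There are random variables $\Xi_N\ge1$, with $\sup_N\|\Xi_N\|_r<\infty$ for every finite $r$, such that
$$|Y_N(t)-Y_N(s)|\le\Xi_N\big(\nu((s,t])^\beta+N^{-\beta}\big)\qquad(-\infty\le s<t\le\infty).$$

*Proof.* Let $2^\kappa\le N<2^{\kappa+1}$. Choose $-\infty=t_0<\dots<t_{2^\kappa}=\infty$ with $\nu((t_i,t_{i+1}])=2^{-\kappa}$. For $0\le k\le\kappa$, group these intervals into $2^k$ consecutive dyadic cells of mass $2^{-k}$.

Let $\Xi$ be the maximum of $|Y_N(t)-Y_N(s)|/\nu((s,t])^\beta$ over all dyadic cells $(s,t]$. By Lemma 2,
$$\|\Xi\|_r\le C_r\sum_{k\ge0}2^{k(\beta-1/2+1/r)},$$
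which is finite for large $r$.

Each $(t_i,t_j]$ is a disjoint union of dyadic cells, at most two of each generation. So its increment is at most $C\Xi\,\nu((t_i,t_j])^\beta$ in absolute value. For $t_i\le t\le t_{i+1}$, monotonicity of the two distribution functions gives
$$|Y_N(t)-Y_N(t_i)|\le|Y_N(t_{i+1})-Y_N(t_i)|+\sqrt N\,2^{-\kappa}\le C(\Xi+1)N^{-\beta}.$$
Take $\Xi_N=C(\Xi+1)$. ∎

**Lemma 4.** For real $f\in L^1(\mathbb R)$, the variable $\int fY_N\,dt$ converges in law to a centred, possibly degenerate, Gaussian.

*Proof.* Split $[1,N]$ into blocks $J_i$ of length $L$ and one shorter remainder. The variables $\xi_i=\int f(t)\,\bar n_{J_i}((-\infty,t])\,dt$ are i.i.d., centred and bounded. By Lemma 1, (2.1), (2.2) and Minkowski's inequality,
$$\limsup_{N\to\infty}\Big\|\int fY_N\,dt-N^{-1/2}\sum_{i\le N/L}\xi_i\Big\|_2\le C_fL^{-1/2}.$$
The normalised sum converges in law to $\mathcal N(0,s_L^2)$, and its $L^2$ norm tends to $s_L$. The display shows that $(s_L)$ is Cauchy. Let $L\to\infty$. ∎

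## 3. A Wegner estimate for heavy tails

The next lemma rests on the spectral gap of [SVW]. We include a proof to make clear that no moments are needed.

**Lemma 5.** For all $E\in\mathbb R$, $\ell\ge1$ and deterministic $A,B\in SL_2(\mathbb R)$,
$$\mathbb E\|A\Phi_\ell(E)B\|^{-1}\le Ce^{-c\ell}.$$
In particular $\gamma\ge c$ on $\mathbb R$, by Jensen's inequality.

*Proof.* For $T=(t_{ik})\in SL_2(\mathbb R)$ define a unitary operator on $L^2(\mathbb R)$ by
$$\rho(T)f(x)=\frac1{|t_{21}x+t_{22}|}\,f\Big(\frac{t_{11}x+t_{12}}{t_{21}x+t_{22}}\Big).$$
Then $\rho(TT')=\rho(T')\rho(T)$. The unit vector $f_0(x)=(\pi(1+x^2))^{-1/2}$ satisfies $\rho(T)f_0\ge\|T\|^{-1}f_0$ pointwise. Hence
$$\mathbb E\|A\Phi_\ell B\|^{-1}\le\mathbb E\langle\rho(A\Phi_\ell B)f_0,f_0\rangle\le\|(\mathbb E\rho(T_1))^\ell\|.$$

Let $Vf(x)=|x|^{-1}f(-1/x)$, $Sf(x)=\mathbb Ef(x-v_1)$ and $\tau_Ef(x)=f(x+E)$. Then $\mathbb E\rho(T_1)=VS\tau_E$, and $S$ commutes with $\tau_E$. So $\|(\mathbb E\rho(T_1))^2\|=\|SVS\|$, and it suffices to prove $\|SVS\|<1$.

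The operator $S$ is a normal contraction. Since $\mu$ is not a point mass,
$$Q_k:=\sup_x\mathbb P(|v_1+\dots+v_k-x|\le1)\to0.$$
Suppose a unit vector $f$ has at least half its squared norm on $[-1,1]$. Jensen's inequality for the spectral measure, and Cauchy–Schwarz applied to $S^k(f1_{[-1,1]})$, give
$$\|Sf\|^k\le\|S^kf\|\le2^{-1/2}+Q_k^{1/2}.$$
Fixing a large $k$, we get $\|Sf\|\le q$ for a constant $q<1$.

Now let $f$ be any unit vector and $h=Sf$. Either $Vh$ or $h$ has at least half its squared norm on $[-1,1]$. In the first case $\|SVh\|\le q$. In the second,
$$\|h\|^2=\langle f,S^*h\rangle\le\|Sh\|\le q\|h\|,$$
so again $\|SVh\|\le q$. ∎

**Lemma 6.** For unit vectors $x\in\mathbb R^2$, $y\in\mathbb C^2$, real $E$ and $K\ge2$,
$$\mathbb P\big(|y^{\mathsf T}\Phi_\ell(E)x|\le K^{-1},\ \|\Phi_\ell(E)\|\le K\big)\le Ce^{-c\ell}\log K .$$

*Proof.* Replace $y$ by the normalisation of the longer of its real and imaginary parts. On the event in question we then have $|y^{\mathsf T}\Phi_\ell x|\le2/K$. Multiply $\Phi_\ell$ on both sides by deterministic rotations to obtain a matrix $(t_{ik})$ with $t_{21}=y^{\mathsf T}\Phi_\ell x$.

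All its entries are at most $K$ in modulus, and $|t_{11}t_{22}|\le1+|t_{12}t_{21}|\le3$. So there is an integer $k$ with $|k|\le1+\log_2K$ such that $2^k|t_{11}|\le3$ and $2^{-k}|t_{22}|\le3$. The matrix
$$\begin{pmatrix}2^kt_{11}&t_{12}/K\\Kt_{21}&2^{-k}t_{22}\end{pmatrix}$$
then has norm at most 6. For fixed $k$ it is obtained from $(t_{ik})$ by multiplying on both sides by deterministic diagonal elements of $SL_2(\mathbb R)$. Apply Lemma 5 and Markov's inequality, and sum over $k$. ∎

**Lemma 7.** Let $M\ge2$, $\ell\ge1$, $K=(4M)^\ell$, $|E|\le2M$, $0<\delta\le K^{-6}$ and $|J|\ge2\ell+1$. There is a random variable $X\ge0$ such that
$$n_J([E-\delta,E+\delta])\le X+6\ell\,\#\{k\in J:|v_k|>M\},\qquad \mathbb EX\le C|J|e^{-c\ell}\log K.$$

*Proof.* Put $z=E+i\delta$ and $w_n=(H_J-z)^{-1}(n,n)$. Since $|w_n|\le1/\delta$,
$$n_J([E-\delta,E+\delta])\le2\delta\sum_n\operatorname{Im}w_n\le2|J|\sqrt\delta+2\,\#\{n:|w_n|\ge\delta^{-1/2}\}.$$
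Call $n$ *good* if $|v_k|\le M$ for all $k\in J$ with $|k-n|\le\ell$. Each site with $|v_k|>M$ spoils at most $3\ell$ sites, and $\sqrt\delta\le e^{-\ell}$. So it suffices to show
$$\mathbb P(n\text{ is good},\ |w_n|\ge\delta^{-1/2})\le Ce^{-c\ell}\log K.\tag{3.1}$$

By reflection we may assume $n+\ell\in J$. Let $m_-,m_+,m'$ be the diagonal resolvent entries at the sites $n-1$, $n+1$, $n+\ell+1$ of the restrictions to $J\cap(-\infty,n)$, $J\cap(n,\infty)$, $J\cap(n+\ell,\infty)$, respectively. An entry is zero if its interval is empty. All three have nonnegative imaginary part, and
$$1/w_n=v_n-z-m_--m_+.$$
On the event in (3.1), therefore, $|m_+-a|\le\sqrt\delta$, where $a=v_n-E-\operatorname{Re}m_-$.

The $n$-th column $u$ of $(H_J-z)^{-1}$ satisfies $u_n\ne0$, $u_{n+1}=-m_+u_n$ and $u_{n+\ell+1}=-m'u_{n+\ell}$. With $\Psi=T_{n+\ell}\cdots T_{n+1}$, this gives
$$(1,m')\,\Psi(z)\,(-m_+,1)^{\mathsf T}=0.$$
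Let $x,y$ be the normalisations of $(-a,1)^{\mathsf T}$ and $(1,m')^{\mathsf T}$. They are independent of $\Psi$. On the event in (3.1), both $\|\Psi(z)\|$ and $\|\Psi(E)\|$ are at most $K$, and $\|\Psi(z)-\Psi(E)\|\le\ell K\delta$. Hence
$$|y^{\mathsf T}\Psi(E)x|\le K\sqrt\delta+\ell K\delta\le K^{-1}.$$
Lemma 6, applied conditionally on $x,y$, proves (3.1). ∎

**Corollary 8.** Assume $(M_p)$ and let $0<p'<p$. Then, for $0<u\le1/2$,
$$\sup_{E\in\mathbb R}\nu([E-u,E+u])\le C\log^{-p'}(1/u).$$

*Proof.* We may assume $s=\log(1/u)$ is large. Take $\ell=\lceil\log^2s\rceil$ and $4M=e^{s/(6\ell)}$, so that $u=K^{-6}$. For $|E|\le2M$, Lemma 7 with $|J|\to\infty$ bounds the mass by
$$Cse^{-c\ell}+C\ell\log^{-p}M\le Cs^{-p'}.$$
For $|E|>2M$ use (1.2). ∎

## 4. Eigenvalue spacing on the ring

From now on assume $(M_p)$ with $p>1$, and fix
$$M=\exp(N^{1/p}),\qquad \ell=\lceil\log^2N\rceil,\qquad K=(4M)^\ell.\tag{4.1}$$
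Note that $\log K=o(\Lambda_N)$ and $\Lambda_N=o(N)$.

**Proposition 9.** Almost surely, for all large $N$,
$$\max_{n\le N}|v_n|\le M\qquad\text{and}\qquad\min_{1\le j<N}(\lambda_j-\lambda_{j+1})\ge\sqrt\eta .$$

*Proof.* The first assertion follows from $\sum_n\mathbb P(\log^p(2+|v_n|)>n)<\infty$. Put $\delta=\sqrt\eta$. Almost surely, the following also hold for all large $N$.

* **(i)** $\|\Phi_N(E)\|>1/\delta$ for all $E\in\delta\mathbb Z\cap[-2M,2M]$.
* **(ii)** For all disjoint arcs $J,J'$ with $|J|\ge2\ell+1$, the spectra of $H_J$ and $H_{J'}$ are more than $K^{-6}$ apart.

Indeed, by Lemma 5, (i) fails with probability at most $CM\delta^{-2}e^{-cN}$. For (ii), condition on the potential in $J'$ and apply Lemma 7 at each eigenvalue of $H_{J'}$. The probability that $\max|v_n|\le M$ and (ii) fails is at most $CN^6e^{-c\ell}\log K$. Both bounds are summable in $N$.

The rest is deterministic. Suppose $\psi,\phi$ are real orthonormal eigenvectors whose eigenvalues satisfy $|\lambda-\lambda'|<\delta$. Choose $E\in\delta\mathbb Z$ within $\delta$ of both. To the bond $(n,n+1)$ attach the matrix
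$$U_n=\begin{pmatrix}\psi_{n+1}&\phi_{n+1}\\\psi_n&\phi_n\end{pmatrix}.$$
Then $\|U_n\|\le1$, and the eigenvalue equations give
$$\|U_n-T_n(E)U_{n-1}\|\le\delta,\qquad \det U_n-\det U_{n-1}=(\lambda-\lambda')\psi_n\phi_n.\tag{4.2}$$

*Step 1: all determinants are small.* Suppose $|\det U_n|\ge N\delta$ for all $n$. Then $\|U_n^{-1}\|\le1/(N\delta)$, so $\|U_n^{-1}T_n(E)U_{n-1}\|\le1+1/N$. Multiplying, we get $\|\Phi_N(E)\|\le e/(N\delta)$, contrary to (i). So some $|\det U_n|$ is less than $N\delta$. By (4.2), $|\det U_n|\le2N\delta$ for every $n$.

*Step 2: cutting the ring.* Let $\tau=K^{-8}$, and delete every bond with $\|U_n\|\le\tau$. We claim that for each remaining connected component $J$ there is a unit vector $f\in\operatorname{span}(\psi,\phi)$ with $\sum_{n\in J}f_n^2\le1/2$.

This is clear if $J$ is a single site. Otherwise, for each retained bond choose a unit vector $x_n\in\mathbb R^2$ minimising $\|U_nx_n\|$. Then
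$$\|U_nx_n\|=|\det U_n|/\|U_n\|\le2N\delta/\tau.$$
For two consecutive retained bonds, (4.2) gives
$$\tau\,|\sin\angle(x_{n-1},x_n)|\le\|U_nx_{n-1}\|\le8MN\delta/\tau+\delta .$$
Fix one vector $x=(a,b)^{\mathsf T}$ among the $x_n$ of the component. Summing the angles between consecutive lines $\mathbb Rx_n$, we find
$$\|U_nx\|\le CMN^2\delta/\tau^2\le1/N$$
on all its retained bonds. So $f=a\psi+b\phi$ satisfies $|f_n|\le1/N$ on $J$, which proves the claim.

*Step 3: two resonant arcs.* Choose a component $J$ with $\sum_J\psi_n^2\ge1/N$, and take $f$ from Step 2. Some other component $J'$ has $\sum_{J'}f_n^2\ge1/(2N)$. Thus $J,J'$ are disjoint arcs bounded by deleted bonds.

At both ends of a deleted bond, $|\psi|$ and $|f|$ are at most $\tau$. Also $\|(H_N(0)-E)\psi\|$ and $\|(H_N(0)-E)f\|$ are at most $\delta$. Restricting $\psi$ to $J$ and $f$ to $J'$ shows that both $H_J$ and $H_{J'}$ have an eigenvalue within $(\delta+2\tau)\sqrt{2N}\le K^{-6}/2$ of $E$.

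Finally, propagating $\psi$ from the deleted bond at one end of $J$ gives
$$N^{-1}\le\max_J|\psi|\le\tau(4M)^{|J|}.$$
Hence $|J|\ge3\ell$, and we have contradicted (ii). ∎

## 5. Uniform fluctuations of $\gamma_N$

**Proposition 10.** The function $\gamma$ is continuous and tends to $+\infty$ at $\pm\infty$, and $\mathcal X_N\in C_0(\mathbb R)$. Moreover:

1. If $\theta<\min(\frac12,1-\frac1p)$, then almost surely $\sup_{\mathbb R}|\gamma_N-\gamma|=o(N^{-\theta})$.
2. If $p>2$, then $\mathcal X_N\Rightarrow\mathcal X$ in $C_0(\mathbb R)$, where $\mathcal X$ has the properties stated at the beginning of Theorem 2.

*Proof.* Throughout, $p'\in(1,p)$ is taken sufficiently close to $p$.

*Step 1: smoothing.* Let $\gamma^\eta(E)=\int\log|E+i\eta-t|\,d\nu(t)$. Use the Thouless formula, Fubini's theorem and Corollary 8, splitting the integral at $u=\sqrt\eta$. Uniformly in $E$,
$$0\le\gamma^\eta(E)-\gamma(E)=\int_0^\infty\nu([E-u,E+u])\frac{\eta^2\,du}{u(u^2+\eta^2)}\le C\Lambda_N^{1-p'}.\tag{5.1}$$
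So $\gamma$ is a uniform limit of continuous functions. The error in (5.1) is $o(N^{-\theta})$, and it is $o(N^{-1/2})$ if $p>2$.

Put $D_N(E,u)=Y_N(E+u)-Y_N(E-u)$. We have $\log|x+i\eta|=\log\eta+\int_0^{|x|}u(u^2+\eta^2)^{-1}du$, and $dY_N$ has total mass zero. Therefore
$$\sqrt N(\gamma_N-\gamma^\eta)(E)=-\int_0^\infty D_N(E,u)\frac{u\,du}{u^2+\eta^2}.\tag{5.2}$$

*Step 2: a deterministic majorant.* Let $a_E=|E|+1$. Let $W(E,u)$ be the interval $[E-u,E+u]$ if $u\le a_E$, and its complement if $u>a_E$. Put $\omega(E,u)=\nu(W(E,u))$. Then
$$W(E,u)\subset\{t:|t|\ge|u-a_E|-1\}.\tag{5.3}$$
Corollary 8 for $u\le1/2$, and (5.3) with (1.2) for $u>1/2$, give
$$\omega(E,u)\le C(1+|\log u|)^{-p'}\qquad\text{for }u\notin[a_E/2,2a_E].\tag{5.4}$$

For $1/p<b\le1$ define
$$F_b(E)=\int_0^\infty\omega(E,u)^b\,\frac{du}u.$$
By (5.4) with $bp'>1$, the function $F_b$ is bounded. It also tends to zero as $|E|\to\infty$. This follows from (5.3) and dominated convergence, using the majorant (5.4) outside $[a_E/2,2a_E]$ and the substitution $u=a_Es$ inside.

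The Thouless formula gives
$$\gamma(E)-\log a_E=\int_0^\infty\big(1_{u>a_E}-\nu([E-u,E+u])\big)\frac{du}u,$$
which is at most $F_1(E)$ in modulus. Hence $\gamma(E)-\log|E|\to0$ at infinity. The same is true of $\gamma_N$, so $\mathcal X_N\in C_0(\mathbb R)$.

*Step 3: the main bound.* Let $0<\beta<1/2$, and let $b\in(1/p,1]$ with $b\ge\beta$. We claim that, for large $N$ and on the event $\max_{n\le N}|v_n|\le M$,
$$|D_N(E,u)|\le C\,\Xi_N\Big(N^{b-\beta}\omega(E,u)^b+N^{-\beta}1_{|u-a_E|\le2M}\Big).\tag{5.5}$$

If $|u-a_E|\le2M$, apply Lemma 3 to the one or two intervals forming $W(E,u)$, and use $\omega^\beta\le N^{b-\beta}\omega^b+N^{-\beta}$.

Otherwise, by (5.3), the closure of $W(E,u)$ contains no $\lambda_j$, so $|D_N|=\sqrt N\,\omega$. By (1.2), $N\omega\le C$. Thus $|D_N|\le CN^{-1/2}(N\omega)^b$, and (5.5) follows.

The integral of $u/(u^2+\eta^2)$ over $\{u>0:|u-a_E|\le2M\}$ is at most $C\Lambda_N$. Indeed, it is at most $\log3$ if $a_E\ge4M$, and otherwise the domain lies in $(0,6M]$. So (5.2) and (5.5) give, for all $E$,
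$$\sqrt N\,|\gamma_N-\gamma^\eta|(E)\le C\,\Xi_N\big(N^{b-\beta}F_b(E)+N^{-\beta}\Lambda_N\big).\tag{5.6}$$

By the Borel–Cantelli lemma, almost surely $\Xi_N=N^{o(1)}$. Taking $\beta$ close to $1/2$ and $b$ slightly above $\max(\frac12,\frac1p)$ proves assertion 1.

*Step 4: convergence for $p>2$.* Take $b=\beta\in(\frac1p,\frac12)$, so that $N^{-\beta}\Lambda_N\to0$. For $R>2$ put
$$\mathcal X_N^R(E)=-\int_{1/R}^RD_N(E,u)\frac{du}u=(k_R*Y_N)(E),\qquad k_R(x)=x^{-1}1_{1/R\le|x|\le R}.$$
The kernel $k_R$ is integrable and of bounded variation, and $|Y_N|\le2\Xi_N$. So the supremum norm and the Lipschitz constant of $\mathcal X_N^R$ are at most $C_R\Xi_N$. By Lemma 4 and the Cramér–Wold device, its finite-dimensional distributions have centred Gaussian limits.

Fix $B$ and $R$. On the event $\max|v_n|\le M$, whose probability tends to one, (5.1), (5.2) and (5.4)–(5.6) give
$$\sup_{|E|\le B}|\mathcal X_N-\mathcal X_N^R|\le\Xi_N\big(C_B(\log R)^{1-\beta p'}+o(1)\big),$$
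$$\sup_{|E|\ge B}|\mathcal X_N|\le C\,\Xi_N\Big(\sup_{|E|\ge B}F_\beta+o(1)\Big),$$
as $N\to\infty$. The variables $\Xi_N$ are tight. Taking first $B$ and then $R$ large, the Arzelà–Ascoli criterion shows that $(\mathcal X_N)$ is tight in $C_0(\mathbb R)$.

The first bound also shows that the finite-dimensional Gaussian limits of $\mathcal X_N^R$ are Cauchy in the Prokhorov metric as $R\to\infty$, and that the finite-dimensional distributions of $\mathcal X_N$ converge to their limits. Weak limits of centred Gaussian laws are centred Gaussian. Hence $\mathcal X_N\Rightarrow\mathcal X$ for a centred Gaussian process $\mathcal X$ in $C_0(\mathbb R)$.

*Step 5: identification of the limit.* Fix $E$. The entries of $\Phi_N(E)$ are $\pm\det(E-H_J)$ for $J=[1,N]$, $[2,N]$, $[1,N-1]$, $[2,N-1]$. By Lemma 7 with the parameters (4.1), with probability tending to one $\max|v_n|\le M$ and none of these $H_J$ has an eigenvalue within $K^{-6}$ of $E$. Replacing $E$ by $E+i\eta$ then changes each $\log|\det|$ by $o(1)$.

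By Cramer's rule, removing one site multiplies the determinant at $E+i\eta$ by a diagonal resolvent entry, up to sign. The modulus of that entry lies between $\eta/(4M)^2$ and $1/\eta$. Each of the four intervals is connected to the ring by at most two such removals or insertions. Consequently, with probability tending to one,
$$\log\|\Phi_N(E)\|=N\gamma_N(E)+O(\Lambda_N).$$
Since $\Lambda_N=o(\sqrt N)$, this identifies the finite-dimensional distributions of $\mathcal X$.

Finally, let $T,T'$ be transfer matrices at energy $E$ for two distinct points of $\operatorname{supp}\mu$. Then $T'T^{-1}$ and $T^{-1}T'$ are nontrivial upper and lower triangular unipotent matrices. The generated group is therefore unbounded and preserves no finite union of lines. The theorem of [BQ] gives $\operatorname{Var}\mathcal X(E)>0$. ∎

## 6. Proofs of the theorems

We take $N$ so large that the conclusions of Proposition 9 hold and $\gamma_N\ge c$ on $\mathbb R$. By Lemma 5 and Proposition 10, this is almost surely the case for all large $N$.

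### 6.1. Thresholds in terms of $\gamma_N$

In the permutation expansion of $\det(z-H_N(g))$, only the two cycles going round the ring depend on $g$. Together they contribute $-2\cosh Ng$. This gives the well-known identity
$$\det(z-H_N(g))=P(z)-s(g),\qquad s(g)=2\cosh Ng-2=e^{Ng}(1-e^{-Ng})^2.$$

The interior of $G_j$ is the component of $\{x\in\mathbb R:P(x)>0\}$ adjacent to $\lambda_j$. The zeros of $P'$ are simple and interlace those of $P$. So, as $g$ increases, $\lambda_j(g)$ moves monotonically into $G_j$ as a simple real root of $P=s(g)$.

If $G_j$ is unbounded, this continues forever and $g_j^*=\infty$. Otherwise it continues until the root reaches the maximum point of $P$ on $G_j$. For slightly larger $g$ there is no real root near that point. Thus
$$s(g_j^*)=\max_{G_j}P.\tag{6.1}$$

By the spacing bound, uniformly in $j$ and complex $|w|\le2N\eta$,
$$P(\lambda_j+w)=P'(\lambda_j)\,w\prod_{k\ne j}\Big(1+\frac w{\lambda_j-\lambda_k}\Big)=(1+o(1))P'(\lambda_j)\,w.\tag{6.2}$$
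Taking $w=i\eta$ gives $e^{N\gamma_N(\lambda_j)}=(1+o(1))\eta|P'(\lambda_j)|$. At the point of $G_j$ at distance $N\eta$ from $\lambda_j$, the value of $P$ is therefore $(1+o(1))Ne^{N\gamma_N(\lambda_j)}$.

This exceeds $s(g)$ for all $g\le\gamma_N(\lambda_j)$. For such $g$, the eigenvalue $\lambda_j(g)$ is real and within $N\eta$ of $\lambda_j$. By (6.2),
$$|\lambda_j(g)-\lambda_j|=(1+o(1))\,\eta\,s(g)\,e^{-N\gamma_N(\lambda_j)}.$$
We have proved that $g_j^*\ge\gamma_N(\lambda_j)$ and
$$r_j(g)=-N(\gamma_N-\gamma)(\lambda_j)-\Lambda_N+o(1)\qquad(0<g\le\gamma_N(\lambda_j)).\tag{6.3}$$

Now let $G_j$ be bounded and $E\in G_j$. Always $P(E)\le|P(E+i\eta)|$. If $E$ is at least $N\eta$ from both endpoints, then
$$|P(E+i\eta)|\le(1+N^{-2})^{N/2}P(E).$$
Otherwise (6.2) gives $|P(E+i\eta)|\le(1+o(1))P(E')$, where $E'\in G_j$ is at distance $N\eta$ from the nearby endpoint. Hence $\max_{G_j}P=(1+o(1))\exp(N\max_{G_j}\gamma_N)$, and this tends to infinity. By (6.1),
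$$Ng_j^*=\log\max_{G_j}P+o(1)=N\max_{G_j}\gamma_N+o(1).\tag{6.4}$$

We have $\Lambda_N=o(N^{1-\theta})$, and $\Lambda_N=o(\sqrt N)$ if $p>2$. So the inequality $g_j^*\ge\gamma_N(\lambda_j)$, together with (6.3), (6.4) and Proposition 10, proves **Theorem 1** and **Theorem 2(c)**.

### 6.2. Matching upper bounds

For singular $\mu$ we have no bound of order $o(N^{-1/2})$ on the oscillation of $\gamma$ over $G_j$. The following concavity argument replaces such a bound.

**Lemma 11.**

1. If $k\ge2$ and $2k+1\le N$, then $g_j^*\le\gamma_N(\lambda_j)+7\Lambda_N/N$ for at least one $j\in\{2k-1,2k\}$.
2. For every real $E$, $\ \min_jg_j^*\le\gamma_N(E)+7\Lambda_N/N$.

*Proof.* For a set $S$ of at most six indices put
$$h_S(x)=\sum_{i\notin S}\log|x-\lambda_i|.$$
This function is concave on every interval containing no $\lambda_i$ with $i\notin S$. For real $E$ and $x\in[\lambda_N,\lambda_1]$,
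$$h_S(E)\le N\gamma_N(E)+6\Lambda_N,\qquad \log|P(x)|\le h_S(x)+6\log(4M).$$
Since $\log M=o(\Lambda_N)$, (6.4) yields the implication
$$G_j\text{ bounded and }h_S\le h_S(E)\text{ on }G_j\quad\Longrightarrow\quad g_j^*\le\gamma_N(E)+7\Lambda_N/N.\tag{6.5}$$

For part 1, take $S=\{2k-1,2k\}$. Then $h_S$ is concave on $(\lambda_{2k+1},\lambda_{2k-2})$. The gaps $G_{2k}$ and $G_{2k-1}$ lie to the left and right of $[\lambda_{2k},\lambda_{2k-1}]$, respectively. Choose $j\in S$ with the smaller value of $h_S(\lambda_j)$. Concavity gives $h_S\le h_S(\lambda_j)$ on $G_j$. Apply (6.5) with $E=\lambda_j$.

For part 2, let $S$ index the three nearest eigenvalues in $(-\infty,E]$ and the three nearest in $(E,\infty)$, or as many as exist. The convex hull of three consecutive eigenvalues contains a bounded $G_j$.

If both triples exist, $h_S$ is concave on their joint convex hull. So $h_S\le h_S(E)$ on at least one side of $E$ in that hull. If the right triple is incomplete, then $h_S$ is increasing from the left triple up to $E$. The case of an incomplete left triple is symmetric. In each case (6.5) applies. ∎

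### 6.3. Proof of Theorem 2(a)

Let $Z_N=\sqrt N\max_j(\gamma(\lambda_j)-g_j^*)$. Since $g_j^*\ge\gamma_N(\lambda_j)$ and $\lambda_j\in\Sigma$,
$$Z_N\le\sup_\Sigma(-\mathcal X_N).$$

Conversely, fix $E_1,\dots,E_m\in\Sigma$ and $\delta>0$. Each interval $[E_i-\delta,E_i+\delta]$ has positive $\nu$-mass. By Lemma 2, with probability tending to one each contains at least five eigenvalues, and hence a pair as in Lemma 11(1). Since $\Lambda_N=o(\sqrt N)$, on this event
$$Z_N\ge\max_{i\le m}\ \inf_{|E-E_i|\le\delta}(-\mathcal X_N(E))-o(1).$$

Both bounds are given by continuous functionals on $C_0(\mathbb R)$, so they converge in law to the same functionals of $\mathcal X$. Let $\delta\downarrow0$, and then let the $E_i$ exhaust a dense subset of $\Sigma$. The lower functional of $\mathcal X$ tends almost surely to $\sup_\Sigma(-\mathcal X)$. Thus $Z_N\Rightarrow\sup_\Sigma(-\mathcal X)$, which has the same law as $\sup_\Sigma\mathcal X$.

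When $H_N(0)$ has simple spectrum, $\mathcal R_N(\epsilon_N)$ is the event $\{Z_N\le\sqrt N\epsilon_N\}$. If $\sqrt N\epsilon_N\to\infty$, its probability tends to one, because the limit of $Z_N$ is finite.

Otherwise $\sqrt N\epsilon_N\le t$ along a subsequence, for some finite $t$. Along that subsequence, for any $E_0\in\Sigma$,
$$\limsup\mathbb P(\mathcal R_N(\epsilon_N))\le\mathbb P\Big(\sup_\Sigma\mathcal X\le t\Big)\le\mathbb P(\mathcal X(E_0)\le t)<1,$$
since $\mathcal X(E_0)$ is Gaussian with positive variance. ∎

### 6.4. Proof of Theorem 2(b)

The set $\mathcal M$ is nonempty and compact by Proposition 10. It lies in $\Sigma$ because, by the Thouless formula, $\gamma$ is strictly concave on each component of $\mathbb R\setminus\Sigma$.

The inequality $g_j^*\ge\gamma_N(\lambda_j)$ and Lemma 11(2) give
$$\min_jg_j^*=\min_{\mathbb R}\big(\gamma+N^{-1/2}\mathcal X_N\big)+o(N^{-1/2}).$$
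If $f_N\to f$ in $C_0(\mathbb R)$, then
$$\sqrt N\Big(\min_{\mathbb R}(\gamma+N^{-1/2}f_N)-\min\gamma\Big)\to\min_{\mathcal M}f.$$
For the upper bound, evaluate at points of $\mathcal M$. For the lower bound, let $x_N$ minimise $\gamma+N^{-1/2}f_N$. The left side is at least $f_N(x_N)$. Also $\gamma(x_N)\to\min\gamma$, so $\operatorname{dist}(x_N,\mathcal M)\to0$.

The extended continuous mapping theorem and $\mathcal X_N\Rightarrow\mathcal X$ complete the proof. ∎
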